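\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\pbp}{\partial\bar{\partial}}
\numberwithin{equation}{section}

\begin{document}
\title[The Monge-Amp\`ere Vortex equation]{A short proof of the Kobayashi-Hitchin correspondence for the Monge-Amp\`ere Vortex equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pingali proved that the Monge-Amp\`ere Vortex equation is solvable exactly when a numerical stability condition holds, and that its solution is unique. We show that an explicit pointwise change of the Hermitian metric removes the gradient term from this equation and leaves a semilinear equation with a monotone nonlinearity. Existence then follows from two explicit barriers, while stability and uniqueness take one integration each. The proof applies to line bundles of any positive degree.
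\end{abstract}
\maketitle

\section{Introduction}\label{introsec}

Let $L$ be a holomorphic line bundle over a compact connected Riemann surface $X$ with a K\"ahler form $\omega$, and let $\phi\in H^0(X,L)$ be a non-zero section. One of the simplest instances of the Kobayashi-Hitchin correspondence says that the Vortex equation
$$i\Theta_h=(c-\vert\phi\vert_h^2)\,\omega$$
for a metric $h$ on $L$ is solvable precisely when the constant $c$ satisfies $c\int_X\omega>2\pi\deg L$ \cite{bradlow, oscar}. Here $\Theta_h$ is the curvature of the Chern connection $\nabla_h$. Garc\'ia-Prada \cite{oscar} obtained this equation by reducing the Hermitian-Einstein equation on certain rank-2 bundles over $X\times\mathbb{CP}^1$.

In \cite{pingali}, Pingali introduced the vector bundle Monge-Amp\`ere equation $\left(\frac{i\Theta}{2\pi}\right)^n=\eta\,Id$. On bundles of the same kind, indexed by two parameters $r_1$ and $r_2$, he reduced it to the Monge-Amp\`ere Vortex equation
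\begin{gather}
i\Theta_h=(1-\vert\phi\vert_h^2)\,\frac{\mu\,\omega+i\nabla_h^{1,0}\phi\wedge\nabla^{0,1}\phi^{\dag_h}}{(2r_2+\vert\phi\vert_h^2)(2+2r_2-\vert\phi\vert_h^2)}.
\label{MAV}
\end{gather}
In this equation and from now on, $\mu=2(r_2(r_1+1)+r_1(r_2+1))$, the section $\phi^{\dag_h}=h(\cdot,\phi)$ of $L^*$ is the adjoint of $\phi$, and the K\"ahler form is $\omega=i\Theta_{h_0}$ for a fixed metric $h_0$ on $L$. In particular $\deg L>0$. The main result of \cite{pingali} (Theorem 1.3 there) reads as follows.

\begin{theorem}[Pingali]\label{pingalithm}
Suppose that $\deg L=1$ and that $r_1,r_2\geq2$ are integers. The two conditions below are equivalent.
\begin{enumerate}
\item Stability: $r_1>r_2$.
\item Existence: Some smooth metric $h$ on $L$ solves \eqref{MAV}.
\end{enumerate}
In addition, at most one solution satisfies $\vert\phi\vert_h^2\leq1$.
\end{theorem}

The proof in \cite{pingali} has three separate parts. Existence comes from a continuity path. Its openness needs a weighted maximum principle for the adjoint of the linearisation, and its closedness needs Green's function estimates and a blow-up argument. The inequality $r_1>r_2$ is obtained by lifting a solution to the rank-2 bundle and applying a stability theorem there. For uniqueness, the path is run backwards and a second, longer, maximum principle computation is made.

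Ghosh \cite{ghosh} extended the \emph{a priori} estimates to a family of vortex-type equations by the same method, and noted that his calculations repair a small computational gap in the uniqueness argument. Takahashi \cite{takahashi} studied the analogous reduction of the $J$-equation. Collins and Zhang \cite{collinszhang} recently treated a matrix-valued reduction of the deformed Hermitian-Yang-Mills equation, using estimates along a continuity path and degree theory.

We prove Theorem \ref{pingalithm} without a continuity path, a linearisation, a gradient estimate, or the rank-2 bundle. The argument gives slightly more at no extra cost.

\begin{theorem}\label{mainthm}
Let $L$ have any positive degree, and let $r_1,r_2>0$ be real numbers. Then \eqref{MAV} has a smooth solution if and only if $r_1>r_2$. The solution is unique among all smooth metrics, and it satisfies $\vert\phi\vert_h^2\leq1$.
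\end{theorem}

The proof rests on one observation. As a function of $s=\vert\phi\vert_h^2$, the denominator in \eqref{MAV} has derivative $2(1-s)$. So if $q$ is its square root, normalised by $q(0)=1$, the equation says that
\begin{gather}
q(s)\,i\Theta_h-q'(s)\,i\nabla_h^{1,0}\phi\wedge\nabla^{0,1}\phi^{\dag_h}=\mu\,q'(s)\,\omega.
\label{qform}
\end{gather}
The left-hand side is the curvature of another smooth metric on $L$ (Section \ref{reductionsec}). The right-hand side decreases with $s$, because the graph of $q$ is an arc of an ellipse. The resulting equation is no harder than the ordinary Vortex equation, and we solve it in Section \ref{correspondencesec}.

The tools are classical. Removing a quadratic gradient term by a change of the unknown is a device of Hopf-Cole type (see \cite{kazdankramer, hamid} for elliptic equations). We are not aware of an earlier use of it for \eqref{MAV}. What makes it effective here is that it can be carried out smoothly across the zeros of $\phi$, and that the new nonlinearity is monotone. Semilinear equations of the kind we arrive at occur in generalised abelian Higgs models, where Bradlow's integral obstruction \cite{bradlow} has also been used \cite{asw}. The iteration between barriers is the standard one, as in Kazdan-Warner \cite{kazdanwarner}, and our lower barrier is a variant of that of Caffarelli-Yang \cite{caffarelliyang}. The bound $\vert\phi\vert_h^2\leq1$ is obtained as in \cite[Lemma 4.3]{pingali}. All of these steps are proved below. We quote only standard linear facts about the Laplacian, which are stated at the start of Section \ref{correspondencesec}.

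\section{Reduction to a semilinear equation}\label{reductionsec}

The zero set $Z$ of $\phi$ is finite, and it is non-empty because $\deg L>0$. Let $h$ be a smooth metric and put $s=\vert\phi\vert_h^2$. On $X\setminus Z$ the section $\phi$ is a holomorphic frame, so $\nabla_h^{1,0}\phi=(\partial\ln s)\phi$ and $\nabla^{0,1}\phi^{\dag_h}=(\bar\partial\ln s)\phi^{\dag_h}$. On this set we therefore have
\begin{gather}
i\Theta_h=-i\pbp\ln s,\qquad i\nabla_h^{1,0}\phi\wedge\nabla^{0,1}\phi^{\dag_h}=i\partial s\wedge\bar\partial\ln s\geq0.
\label{frame}
\end{gather}

Write the denominator of \eqref{MAV} as $P(s)$, where
$$P(t)=(2r_2+t)(2+2r_2-t)=(2r_2+1)^2-(1-t)^2.$$
The open interval on which $P>0$ contains $[0,1]$. On it, define
\begin{gather*}
q(t)=\sqrt{\frac{P(t)}{P(0)}},\qquad g(t)=\int_0^t\frac{q(y)-1}{y}\,dy,\qquad G(t)=te^{g(t)}.
\end{gather*}
Since $q(0)=1$, all three functions are smooth. Differentiation gives
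\begin{gather}
\frac{q'}{q}=\frac{1-t}{P},\qquad q''=-\frac{(2r_2+1)^2}{P(0)^{1/2}P^{3/2}}<0,\qquad G'=qe^{g}>0.
\label{calculus}
\end{gather}
Hence $G$ is a diffeomorphism from $[0,1]$ onto $[0,\tau]$, where $\tau=G(1)$.

\begin{lemma}\label{changelemma}
The map $h\mapsto k=e^{g(s)}h$, where $s=\vert\phi\vert_h^2$, is a bijection from the smooth metrics with $\vert\phi\vert_h^2\leq1$ onto the smooth metrics with $\vert\phi\vert_k^2\leq\tau$. It satisfies $\vert\phi\vert_k^2=G(s)$ and
\begin{gather}
i\Theta_k=q(s)\,i\Theta_h-q'(s)\,i\nabla_h^{1,0}\phi\wedge\nabla^{0,1}\phi^{\dag_h}.
\label{keyidentity}
\end{gather}
\end{lemma}
\begin{proof}
By definition $\vert\phi\vert_k^2=se^{g(s)}=G(s)$. The inverse map is thus $k\mapsto e^{-g(G^{-1}(\vert\phi\vert_k^2))}k$, and both maps preserve smoothness. Since $tG'(t)=q(t)G(t)$, we have $\bar\partial\ln G(s)=q(s)\,\bar\partial\ln s$ on $X\setminus Z$. On that set,
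$$i\Theta_k=-i\partial\big(q(s)\,\bar\partial\ln s\big)=-q(s)\,i\pbp\ln s-q'(s)\,i\partial s\wedge\bar\partial\ln s.$$
By \eqref{frame} this is \eqref{keyidentity}. Both sides of \eqref{keyidentity} are smooth on $X$, so it holds on $Z$ too.
\end{proof}

Put $f=\mu\,q'\circ G^{-1}$ on $[0,\tau]$. By \eqref{calculus}, $f'<0$ there. Extend $f'$ to a smooth negative function on $[0,\infty)$ that equals $-1$ for large $t$, and integrate. This extends $f$ to a smooth function on $[0,\infty)$ with
\begin{gather}
f'<0,\qquad f(0)=\frac{\mu}{P(0)},\qquad f(\tau)=0,\qquad\lim_{t\to\infty}f(t)=-\infty.
\label{fproperties}
\end{gather}

\begin{proposition}\label{reductionprop}
Every smooth solution $h$ of \eqref{MAV} satisfies $\vert\phi\vert_h^2\leq1$. The map $h\mapsto k$ is a bijection from the smooth solutions of \eqref{MAV} onto the smooth solutions of
\begin{gather}
i\Theta_k=f(\vert\phi\vert_k^2)\,\omega.
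\label{semilinear}
\end{gather}
\end{proposition}
\begin{proof}
By \eqref{frame}, any smooth metric has non-negative curvature at a point where the corresponding norm of $\phi$ is largest.

Let $h$ solve \eqref{MAV}. The denominator $P(s)$ vanishes nowhere. (This remains true if \eqref{MAV} is read with the denominator cleared, since at a point where $s=2+2r_2$ one side would be zero and the other negative.) As $P(s)>0$ on $Z$ and $X$ is connected, $P(s)>0$ everywhere. So $i\Theta_h$ has the sign of $1-s$, and evaluating at a maximum of $s$ gives $s\leq1$. Similarly, if $k$ solves \eqref{semilinear} then $f(\max\vert\phi\vert_k^2)\geq0$, that is, $\vert\phi\vert_k^2\leq\tau$.

Thus Lemma \ref{changelemma} applies to all solutions of either equation. Let $h$ and $k$ correspond under that lemma. By the first identity in \eqref{calculus}, multiplying \eqref{MAV} by $q(s)>0$ turns it into \eqref{qform}. The left-hand side of \eqref{qform} is $i\Theta_k$ by \eqref{keyidentity}, and its right-hand side is $f(G(s))\,\omega=f(\vert\phi\vert_k^2)\,\omega$. So $h$ solves \eqref{MAV} if and only if $k$ solves \eqref{semilinear}.
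\end{proof}

\section{The Kobayashi-Hitchin correspondence}\label{correspondencesec}

Since
$$\mu-P(0)=2(2r_2+1)(r_1-r_2),$$
the condition $r_1>r_2$ says exactly that $f(0)>1$. By Proposition \ref{reductionprop}, Theorem \ref{mainthm} will follow once we show that \eqref{semilinear} is solvable if and only if $f(0)>1$, and that it has at most one solution.

Define $\Delta$ by $i\pbp u=(\Delta u)\,\omega$. It is a constant multiple of the Laplace-Beltrami operator, and we use two linear facts about it (see \cite{aubin, gt}). First, $K-\Delta$ is a bijection of $C^\infty(X)$ for every constant $K>0$, and by the maximum principle its inverse preserves inequalities. Second, let $0<\gamma<1$ and let $u$ be a bounded measurable function. If the distribution $\Delta u$ lies in $L^\infty$ then $u\in C^{1,\gamma}$, and if it lies in $C^{m,\gamma}$ then $u\in C^{m+2,\gamma}$.

\subsection{Existence}

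Assume that $f(0)>1$. For $k=h_0e^{-\psi}$, equation \eqref{semilinear} reads
\begin{gather}
\Delta\psi=F(x,\psi),\qquad\text{where }F(x,t)=f\big(\vert\phi\vert_{h_0}^2(x)\,e^{-t}\big)-1.
\label{scalar}
\end{gather}

\begin{lemma}\label{barrierlemma}
There are smooth functions $\psi_-\leq\psi_+$ on $X$ such that $\Delta\psi_-\geq F(x,\psi_-)$ and $\Delta\psi_+\leq F(x,\psi_+)$.
\end{lemma}
\begin{proof}
Choose $v\in C^\infty(X)$ so that the open set $U=\{\Delta v>f(0)-1\}$ contains $Z$. For instance, near each point of $Z$ let $v$ be a large multiple of $\vert z\vert^2$, where $z$ is a holomorphic coordinate centred there. We take
$$\psi_+=C,\qquad\psi_-=v-C,$$
with $C$ a large constant, so that in particular $\psi_-\leq\psi_+$.

As $C\to\infty$, $F(x,C)$ tends uniformly to $f(0)-1>0$. This gives the inequality for $\psi_+$. The inequality for $\psi_-$ holds on $U$ because $F\leq f(0)-1$. On the compact set $X\setminus U$ the function $\vert\phi\vert_{h_0}^2$ has a positive lower bound, so $F(x,v-C)\to-\infty$ uniformly there by \eqref{fproperties}. Since $\Delta\psi_-=\Delta v$ does not depend on $C$, the inequality holds on $X\setminus U$ as well once $C$ is large.
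\end{proof}

Now choose $K>0$ with $K\geq\partial F/\partial t$ on $X\times[\min\psi_-,\max\psi_+]$, and set
$$Tu=(K-\Delta)^{-1}\big(Ku-F(x,u)\big).$$
By the choice of $K$, the map $T$ preserves inequalities among smooth functions lying between $\psi_-$ and $\psi_+$. Lemma \ref{barrierlemma} gives $T\psi_-\geq\psi_-$ and $T\psi_+\leq\psi_+$. Hence the functions $\psi_j=T^j\psi_+$ decrease, stay above $\psi_-$, and converge pointwise to a bounded function $\psi$. By dominated convergence we may let $j\to\infty$ in
$$(K-\Delta)\psi_{j+1}=K\psi_j-F(x,\psi_j),$$
so $\psi$ solves \eqref{scalar} in the sense of distributions. Since $F(x,\psi)$ is bounded, $\psi\in C^{1,\gamma}$. Since $F$ is smooth, $\psi\in C^{m,\gamma}$ implies $\psi\in C^{m+2,\gamma}$. Thus $\psi$ is smooth, and $k=h_0e^{-\psi}$ solves \eqref{semilinear}.

\subsection{Stability assuming existence}

Let $k$ solve \eqref{semilinear}. The forms $i\Theta_k$ and $\omega=i\Theta_{h_0}$ have the same integral. As $f$ is strictly decreasing and $\phi\not\equiv0$,
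$$\int_X\omega=\int_Xf(\vert\phi\vert_k^2)\,\omega<f(0)\int_X\omega.$$
Therefore $f(0)>1$.

\subsection{Uniqueness}

Let $k$ and $ke^{-w}$ both solve \eqref{semilinear}. Subtracting the two equations gives
\begin{gather}
\Delta w=f(\vert\phi\vert_k^2e^{-w})-f(\vert\phi\vert_k^2).
\label{difference}
\end{gather}
Since $f$ is decreasing, $w\Delta w\geq0$ at every point. Hence
$$0\leq\int_Xw\,i\pbp w=-\int_Xi\partial w\wedge\bar\partial w\leq0,$$
and $w$ is constant. The right-hand side of \eqref{difference} then vanishes. Evaluating it at a point outside $Z$ and using the injectivity of $f$, we get $w=0$. This finishes the proof of Theorem \ref{mainthm}, which contains Theorem \ref{pingalithm}. \qed

\begin{remark}
The proof works for any constant $\mu>0$, and the criterion it produces is $\mu>4r_2(r_2+1)$. Every K\"ahler form $\zeta$ on $X$ equals $\mu\,i\Theta_{h_0}$ for some metric $h_0$, with $\mu=\frac{1}{2\pi\deg L}\int_X\zeta$. So \eqref{MAV}, with $\zeta$ in place of $\mu\,\omega$, is solvable if and only if
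$$\int_X\zeta>8\pi r_2(r_2+1)\deg L.$$
In this form the stability condition is the analogue of the inequality recalled at the start of Section \ref{introsec}.
\end{remark}

\end{document}
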